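# Sum rules for Andreev reflection and the spin polarization of an arbitrary contact

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andreev reflection is widely used to measure spin polarization, but the value obtained depends on the model fitted to the interface. We derive relations that need no such model. They hold for short, elastic contacts to an $s$-wave superconductor, with any number of modes. Two weighted integrals of the subgap conductance define deficits $d_1$ and $d_2$. Without magnetism $d_1=0$, whatever the barrier or the disorder. If the contact conserves spin, the polarization of its current obeys $|P|\le\min\{(d_1+d_2)/2,\sqrt{d_1},\sqrt{d_2}\}$. For independent channels the exact range is $|P|\le\sqrt{d_1d_2}$. If the interface flips spins, a fully polarized contact can show perfect conductance doubling throughout the gap. The conductance above the gap then supplies a bound, $P^2\le1+2d_2-k$, where $k$ measures its $1/V^2$ tail. Explicit contacts show that each of these bounds is sharp.

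&nbsp;

The conversion of a normal current into a supercurrent by Andreev reflection [1] has been described quantitatively since the work of Blonder, Tinkham and Klapwijk (BTK) [2]. A singlet pair needs both spins, so the process is suppressed in a ferromagnet [3]. For a ballistic contact the subgap conductance is $2(1-|P|)$ times the normal one, and this relation became the basis of a polarization measurement [4,5]. In his 2001 survey of spin-polarized transport, Žutić [6] counted the method among the established probes of carrier polarization. He also named the role of interfaces as a central problem for the field.

Later work has shown how closely these two points are linked. Spectra have been fitted with models of growing detail, which include barriers, Fermi velocity mismatch, spin-dependent transmission and spin-active scattering [7–11]. The results depend on the model chosen. For Ni/Pb, a first-principles calculation gives an interface polarization of about 1%, whereas a BTK-type fit gives 32% [12]. The same CrO$_2$ spectra can be fitted with polarizations from about 50% upward, or with 100% and a spin-active interface [13]. A similar dispute now concerns the altermagnet CrSb [14,15]. The statements known to us that hold for a general scattering matrix are few, such as mode counting [3] and the vanishing zero-bias conductance of a single-mode half-metal contact [16]. Here we ask what a spectrum implies about the polarization when the interface is left completely unspecified.

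We use the standard scattering description [12,16–18]. The magnet and the whole interface region form one elastic scatterer. An ideal normal lead joins it to a superconductor with a step-like singlet $s$-wave pair potential $\Delta$, at which only Andreev reflection occurs. The contact is short, meaning that its normal-state scattering matrix

$$
S=\begin{pmatrix} r_0&t'\\ t&\rho\end{pmatrix}
$$

is independent of energy. Here $r_0$ describes reflection of the $N$ modes on the magnetic side, and $\rho$ describes reflection on the superconducting side. All blocks include spin. Only unitarity is assumed, so disorder, spin-orbit coupling and noncollinear magnetism are allowed. Any contraction $\rho$ can occur, as the choice $r_0=-\rho^\dagger$, $t=(1-\rho\rho^\dagger)^{1/2}$, $t'=(1-\rho^\dagger\rho)^{1/2}$ shows.

Conductances are given in units of $e^2/h$. The Frobenius norm is $\|\cdot\|$ and the trace norm is $\|\cdot\|_1$. Let $\Theta$ denote time reversal, so that holes are reflected with $\tilde\rho=\Theta\rho\Theta^{-1}=\sigma_y\rho^*\sigma_y$. Define

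$$
T=tt^\dagger=1-\rho\rho^\dagger,\qquad \tilde T=1-\tilde\rho^\dagger\tilde\rho,\qquad G_N=\mathrm{Tr}\,T=\mathrm{Tr}\,\tilde T>0 .
$$

The matrix $T$ describes the current injected in the normal state. The matrix $\tilde T$ describes the same current after all magnetizations and fields are reversed. We consider two polarizations,

$$
P=\frac{\mathrm{Tr}\,\sigma_z(T-\tilde T)}{2G_N},\qquad \Pi=\frac{\|T-\tilde T\|_1}{2G_N},\qquad |P|\le\Pi\le1 . \tag{1}
$$

Thus $P$ is the magnetization-odd spin polarization of the injected current. If spin is conserved, it is the usual $(G_\uparrow-G_\downarrow)/(G_\uparrow+G_\downarrow)$. The quantity $\Pi$ is the largest such polarization carried by any observable of unit norm, and it can be nonzero in an altermagnet with $P=0$. Both refer to the current delivered by the contact. This is unavoidable, because the spectrum depends on $\rho$ alone.

The Andreev amplitude at energy $E$ is $\alpha=e^{-i\arccos(E/\Delta)}$ inside the gap and $\alpha=(E-\sqrt{E^2-\Delta^2})/\Delta$ for $E>\Delta$. Put $z=\alpha^2$ and $A=\rho\tilde\rho$. Summing the round trips between the scatterer and the superconductor gives the normal reflection matrix $r(z)$ and the Andreev reflection matrix $\alpha u(z)$, with

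$$
r(z)=r_0+z\,t'\tilde\rho\,(1-zA)^{-1}t,\qquad u(z)=\tilde t'(1-zA)^{-1}t,\qquad \tilde t'^\dagger\tilde t'=\tilde T . \tag{2}
$$

The spectral conductance, equal to $dI/dV$ at $E=eV$ and zero temperature, is

$$
G(E)=N-\|r(z)\|^2+|z|\,\|u(z)\|^2 . \tag{3}
$$

Inside the gap, flux conservation gives $\|r\|^2+\|u\|^2=N$, so that $G=2\|u\|^2$. These formulas are the only published results that we use.

The subgap spectrum will enter mainly through two numbers. With the average

$$
\langle f\rangle=\frac1\pi\int_{-\Delta}^{\Delta}\frac{f(E)\,dE}{\sqrt{\Delta^2-E^2}},
$$

they are

$$
d_1=1-\frac{\langle (E/\Delta)^2\,G\rangle}{G_N},\qquad d_2=1-\frac{\langle [1-(E/\Delta)^2]\,G\rangle}{G_N} . \tag{4}
$$

We write $p=(d_1+d_2)/2=1-\langle G\rangle/2G_N$. Our results are the following four statements.

**(A)** *Every contact has $0\le d_1,d_2\le1$ and*

$$
\Pi\ge d_1+d_2-1 . \tag{5}
$$

*Every time-reversal-symmetric contact obeys the sum rule $d_1=0$.*

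**(B)** *If the contact conserves $\sigma_z$, with arbitrary mixing of orbital modes, then*

$$
|P|\le\min\left\{p,\ \sqrt{d_1},\ \sqrt{d_2}\right\}. \tag{6}
$$

*Each of the three bounds is optimal as a function of its own argument.*

**(C)** *Suppose that the contact also consists of independent channels, meaning that $\rho_\uparrow$ and $\rho_\downarrow^*$ are diagonal in a common orthonormal basis. Then the closure of the set of attainable $(d_1,d_2,\Pi)$ is exactly*

$$
0\le d_1,d_2\le1,\qquad \max\{0,\,d_1+d_2-1\}\le\Pi\le\sqrt{d_1d_2}, \tag{7}
$$

*and the corresponding range of $P$ is exactly $|P|\le\sqrt{d_1d_2}$.*

**(D)** *For an arbitrary contact, define $k$ by $G(E)/G_N=1+k\Delta^2/4E^2+O(E^{-4})$ at large $E$. Then*

$$
P^2\le\Pi^2\le 1+2d_2-k . \tag{8}
$$

*Equality is attained for every value of $P$. A bound also holds at each single energy above the gap, Eq. (16) below. In contrast, every flat subgap spectrum with $0\le G\le 2G_N$ is compatible with $P=1$.*

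The ballistic contact of Refs. [3,4] has $d_1=d_2=|P|$, so the familiar formula is an equality case of (6). Away from that limit the sum rule removes the confusion between a barrier and a polarization. For example, a nonmagnetic barrier of transmission $0.8$ has $G(0)/G_N=10/9$, which the ballistic formula would read as $|P|=4/9$. The same spectrum has $d_1=0$. By (6), no spin-conserving contact with $P\ne0$ can produce it.

The starting point for the derivation is that $z$ runs once around the unit circle as $E$ crosses the gap. The average $\langle\cdot\rangle$ is the uniform average over this circle, and $\mathrm{Re}\,z=2(E/\Delta)^2-1$. The functions (2) are analytic in the closed disc. Indeed, an eigenvector of the contraction $A$ with a unimodular eigenvalue is also an eigenvector of $A^\dagger$ and is annihilated by $t^\dagger$. Such vectors decouple, and $A^nt$ decays exponentially. Parseval's identity then gives

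$$
K\equiv\langle\|u\|^2\rangle=\mathrm{Tr}\,\tilde TX,\qquad M\equiv\langle \bar z\,\|u\|^2\rangle=\mathrm{Tr}\,\tilde TAX,\qquad X=\sum_{n\ge0}A^nTA^{\dagger n}. \tag{9}
$$

Since $T\le1-AA^\dagger$, the sum telescopes to show that $0\le X\le1$. The definitions (4) and flux conservation yield

$$
G_Nd_{1,2}=G_N-K\mp\mathrm{Re}\,M,\qquad \langle\|r-r_0\|^2\rangle=G_N-K=pG_N . \tag{10}
$$

Physically, $K$ is the conductance of the scatterer and its time-reversed image added in series without phase coherence, in the sense of Ref. [19]. The quantity $M$ is the interference term between paths that differ by one round trip.

The main step is a trace inequality. Let $B$ and $C$ be any two square contractions of equal size, and set

$$
T=1-BB^\dagger,\quad T'=1-B^\dagger B,\quad \tilde T=1-C^\dagger C,\quad g_B=\mathrm{Tr}\,T,\quad g_C=\mathrm{Tr}\,\tilde T .
$$

Define $X$, $K$ and $M$ by the trace formulas in (9), with $A=BC$. We claim that

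$$
K\le\min\{g_B,g_C\},\qquad K\pm\mathrm{Re}\,M\le\frac{2g_Bg_C}{g_B+g_C}. \tag{11}
$$

To see this, put $X'=CXC^\dagger$, $Y=1-X$ and $Y'=1-X'$, all of which lie between 0 and 1. The relation $X=T+BX'B^\dagger$ is equivalent to $Y=BY'B^\dagger$. Hence $K=\mathrm{Tr}(X-X')=\mathrm{Tr}(Y'-Y)=\mathrm{Tr}\,T'Y'$, and

$$
D_B\equiv g_B-K=\mathrm{Tr}\,T'X'\ge0,\qquad D_C\equiv g_C-K=\mathrm{Tr}\,\tilde TY\ge0 .
$$

This proves the first part of (11). We also have $BY'T'=BY'-YB=XB-BX'$, which gives a second expression $M=\mathrm{Tr}\,CBY'T'$.

For the second part of (11), consider $Z=CX\mp Y'B^\dagger$, for which $BZC^\dagger=BX'\mp YC^\dagger$. Expanding the squares,

$$
\begin{aligned}
Q\equiv\|Z\|^2-\|BZC^\dagger\|^2={}&\mathrm{Tr}\,C^\dagger C(X^2-Y^2)+\mathrm{Tr}\,B^\dagger B(Y'^2-X'^2)\\
&\mp2\,\mathrm{Re}\left[\mathrm{Tr}\,BY'CX-\mathrm{Tr}\,CYBX'\right].
\end{aligned}
$$

Since $X^2-Y^2=X-Y$, the first trace equals $\mathrm{Tr}(X'-Y)+D_C$. In the same way the second equals $\mathrm{Tr}(Y-X')+D_B$. In the bracket the terms containing both $X$ and $X'$ cancel, leaving $\mathrm{Tr}\,BCX-\mathrm{Tr}\,CBX'=M$. Therefore

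$$
Q=D_B+D_C\mp2\,\mathrm{Re}\,M=g_B+g_C-2(K\pm\mathrm{Re}\,M). \tag{12}
$$

On the other hand, inserting $1=B^\dagger B+T'$ on the left of $Z$ and $1=C^\dagger C+\tilde T$ on its right gives

$$
Q=\|T'^{1/2}ZC^\dagger\|^2+\|BZ\tilde T^{1/2}\|^2+\|T'^{1/2}Z\tilde T^{1/2}\|^2 . \tag{13}
$$

The two expressions for $M$ give $\mathrm{Tr}\,T'ZC^\dagger=D_B\mp\bar M$ and $\mathrm{Tr}\,\tilde TBZ=M\mp D_C$. It follows that

$$
\begin{aligned}
|g_B-g_C|&=\left|\mathrm{Re}\left(\mathrm{Tr}\,T'ZC^\dagger\pm\mathrm{Tr}\,\tilde TBZ\right)\right|\\
&\le\sqrt{g_B}\,\|T'^{1/2}ZC^\dagger\|+\sqrt{g_C}\,\|BZ\tilde T^{1/2}\|\le\sqrt{(g_B+g_C)\,Q},
\end{aligned}
$$

where both steps use the Cauchy–Schwarz inequality. Substituting (12) completes the proof of (11).

Statement (A) follows by taking $B=\rho$ and $C=\tilde\rho$. Then $g_B=g_C=G_N$, and (11) gives $d_{1,2}\ge0$. The bounds $d_{1,2}\le1$ hold because $G\ge0$. With time-reversal symmetry $\tilde\rho=\rho^\dagger$, so $\tilde T=T$ and $A=1-T$. On the range of $T$ we then have $(1+A)X=1$. Hence $K+M=\mathrm{Tr}\,T$, which is the sum rule $d_1=0$.

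For (5), note that $T'-(1-\tilde\rho\tilde\rho^\dagger)=\Theta(\tilde T-T)\Theta^{-1}$. This matrix is Hermitian and traceless, with trace norm $2G_N\Pi$. Its trace against $X'$ is therefore at most $G_N\Pi$, and

$$
pG_N=\mathrm{Tr}\,T'X'\le G_N\Pi+\mathrm{Tr}\,(\tilde T-\tilde T^2)X\le G_N\Pi+K .
$$

Since $K=(1-p)G_N$, this is (5). In particular, $\langle G\rangle<G_N$ proves that the injected current breaks time-reversal symmetry. No nonmagnetic barrier, disorder or spin-orbit scattering can imitate it.

When spin is conserved, $\rho=\rho_\uparrow\oplus\rho_\downarrow$ and $\tilde\rho=\rho_\downarrow^*\oplus\rho_\uparrow^*$. The traces (9) split into two sectors, with $(B,C)=(\rho_\uparrow,\rho_\downarrow^*)$ and $(\rho_\downarrow,\rho_\uparrow^*)$. Adding (11) for the two sectors gives

$$
K\le2\min\{G_\uparrow,G_\downarrow\}=G_N(1-|P|),\qquad K\pm\mathrm{Re}\,M\le\frac{4G_\uparrow G_\downarrow}{G_\uparrow+G_\downarrow}=G_N(1-P^2).
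$$

Together with (10), this proves (6). The combination $1-P^2$ is familiar from the series addition of spin resistances in diffusive ferromagnet/superconductor wires [20]. Here it bounds the spectrum of a fully coherent contact.

We turn to independent channels, a class that includes specular one-band interfaces and the two-transmission model of Ref. [9]. Consider first one channel, with $\rho_\uparrow=b$ and $\rho_\downarrow^*=c$. Write $T_\uparrow=1-|b|^2$, $T_\downarrow=1-|c|^2$ and $a=bc$. The phase of $a$ is the spin-mixing angle. Each sector contributes $\kappa=T_\uparrow T_\downarrow/(1-|a|^2)$ to $K$ and $\kappa\,\mathrm{Re}\,a$ to $\mathrm{Re}\,M$. The differences

$$
D_\uparrow=T_\uparrow-\kappa=\frac{|c|^2T_\uparrow^2}{1-|a|^2},\qquad D_\downarrow=T_\downarrow-\kappa=\frac{|b|^2T_\downarrow^2}{1-|a|^2}
$$

satisfy $D_\uparrow D_\downarrow=\kappa^2|a|^2$. Using $G_Nd_{1,2}=D_\uparrow+D_\downarrow\mp2\kappa\,\mathrm{Re}\,a$ and $2\kappa=(1-p)G_N$, we obtain

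$$
d_2-d_1=2(1-p)\,\mathrm{Re}\,a,\qquad P^2=\Pi^2=d_1d_2-(1-p)^2(\mathrm{Im}\,a)^2 . \tag{14}
$$

For real $a$, the formula $|P|=\sqrt{d_1d_2}$ thus gives the polarization exactly, at any transparency and without a fit.

For contacts in parallel, $d_1$, $d_2$, $P$, $\Pi$ and $k$ are averages weighted by the normal conductances. Since $\sqrt{d_1d_2}$ is concave, (14) implies the upper bound in (7). The lower bound is (5).

It remains to fill the region (7). Fix $d_1,d_2\in(0,1)$, which fixes $p$ and, by (14), $\mathrm{Re}\,a$. Choose any $a$ with this real part such that $|a|<1$ and $|a|\le p/(1-p)$. Real $a$ is always allowed, because $|d_2-d_1|<2\min\{p,1-p\}$. At fixed $a$, the ratio $(D_\uparrow+D_\downarrow)/2\kappa$ varies continuously from $|a|$, at $|b|=|c|$, to infinity, as $|c|\to1$. It therefore takes the required value $p/(1-p)$.

The resulting channel has the prescribed deficits and $\Pi^2=p^2-(1-p)^2|a|^2$. Real $a$ attains the upper bound in (7). For $p\le1/2$, increasing $|a|$ brings $\Pi$ down to zero, or arbitrarily close to it. For $p>1/2$, combine two kinds of channel. Those with $T_\uparrow=T_\downarrow\to0$ and $\mathrm{Re}\,a$ as above are given weight $2(1-p)$. Those with $T_\downarrow=0$, which have $d_1=d_2=\Pi=1$, are given weight $2p-1$. In the limit this gives the prescribed deficits and $\Pi=2p-1$. Parallel combinations of the two extremes fill the interval.

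Finally, connecting a contact in parallel with spin-reversed copies of itself leaves $G/G_N$ unchanged and moves $P$ through $[-|P|,|P|]$. This proves (C), and it shows that no spectrum can give a positive lower bound on $|P|$. The optimality claimed in (B) follows from $|P|=\sqrt{d_1d_2}$ by taking $d_1=d_2$, $d_2\to1$ or $d_1\to1$.

Spin-flip scattering requires new information, as the following contact shows. Take three orbital modes and order the six states so that

$$
\Theta(\psi_1,\psi_2)=(-\psi_2^*,\psi_1^*),\qquad \sigma_z=\tau\oplus(-\tau),\qquad \tau=\mathrm{diag}(1,-1,1).
$$

For $0\le\beta\le\pi/2$ define the real unit vectors

$$
\begin{aligned}
v&=(\cos\beta,\sin\beta,0), & v_\perp&=(-\sin\beta,\cos\beta,0),\\
w&=(\sin\beta,\cos\beta,0), & w_\perp&=(\cos\beta,-\sin\beta,0),
\end{aligned}
$$

and $e_3=(0,0,1)$. Let $\rho=B\oplus C$, with $B=v_\perp e_3^{\mathsf T}+e_3v_\perp^{\mathsf T}$ and $C=w_\perp e_3^{\mathsf T}+e_3w_\perp^{\mathsf T}$. Then $\tilde\rho=C\oplus B$, $T=vv^{\mathsf T}\oplus ww^{\mathsf T}$ and $\tilde T=ww^{\mathsf T}\oplus vv^{\mathsf T}$. Hence $G_N=2$, $P=\cos2\beta$ and $\Pi=|P|$.

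In the plane spanned by $v$ and $w$, the matrix $BC$ acts as $v_\perp w_\perp^{\mathsf T}$. The matrix $C$ sends this plane into the direction of $e_3$, which is not transmitted. The same holds in the other sector with $v$ and $w$ exchanged. Consequently $r(z)=r_0$, and in each sector $u(z)=(\gamma+z)/(1+\gamma z)$ up to a phase, where $\gamma=\sin2\beta$. The spectrum is

$$
\frac{G}{G_N}=2\quad(|E|<\Delta),\qquad \frac{G}{G_N}=1+z\left(\frac{\gamma+z}{1+\gamma z}\right)^2\quad(E>\Delta). \tag{15}
$$

The conductance is doubled throughout the gap for every $P$, including $P=1$. This does not conflict with Ref. [16], since two modes are transmitted. Adding channels with $T_\downarrow=0$ to the contact with $P=1$ produces any lower plateau. The polarization is visible only above the gap, where (15) gives $k=\gamma^2=1-P^2$.

That data above the gap can help was suggested by Löfwander, Grein and Eschrig [13], who compared the excess currents of two specific models. A general inequality can be obtained from the amplitude for a single Andreev reflection, whose squared norm is $\|u(0)\|^2=\mathrm{Tr}\,T\tilde T$. Write $T-\tilde T=T(1-\tilde T)-(1-T)\tilde T$. The first term satisfies

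$$
\|T(1-\tilde T)\|_1\le\|T^{1/2}\|\,\|T^{1/2}(1-\tilde T)\|\le\sqrt{G_N\,(G_N-\mathrm{Tr}\,T\tilde T)},
$$

and the second obeys the same bound. Therefore $\|u(0)\|^2\le G_N(1-\Pi^2)$. This is an analogue of the Fuchs–van de Graaf relation between overlap and trace distance [21].

To bound $\|u(0)\|$ from below by measured quantities, fix $E>\Delta$ and put $x=\alpha(E)^2\in(0,1)$. The Poisson kernel of the point $x$, expressed through the subgap energy $E'$ that corresponds to $z$, is

$$
\omega=\frac{1-x^2}{|1-xz|^2}=\frac{E\sqrt{E^2-\Delta^2}}{E^2-E'^2}\le\nu\equiv\frac{1+x}{1-x}=\frac{E}{\sqrt{E^2-\Delta^2}} .
$$

Define the measurable quantities

$$
H=\tfrac12\langle\omega G\rangle,\qquad L=\frac{G(E)-H-\nu pG_N}{x}.
$$

We will show that $L\le H$ and that, whenever $L\ge0$,

$$
\sqrt{G_N(1-\Pi^2)}\ \ge\ \sqrt L-x\sqrt{\frac{H-L}{1-x^2}} . \tag{16}
$$

For a matrix function $F$ analytic in the closed disc, $\langle\omega F\rangle=F(x)$. Hence $\langle\omega\|F\|^2\rangle=\|F(x)\|^2+\langle\omega\|F-F(x)\|^2\rangle$, and $F(x)$ minimizes $\langle\omega\|F-F_0\|^2\rangle$ over constants $F_0$. Apply this to $F=r$, using $\langle\omega\|r\|^2\rangle=N-H$ and (10):

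$$
N-\|r(x)\|^2=H+\langle\omega\|r-r(x)\|^2\rangle\le H+\nu\langle\|r-r_0\|^2\rangle=H+\nu pG_N .
$$

By (3), this means $\|u(x)\|^2\ge L$. Next write $u(z)-u(x)=(z-x)\phi(z)$, with $\phi$ analytic. On the circle $|z-x|=|1-xz|$, so

$$
H-\|u(x)\|^2=(1-x^2)\langle\|\phi\|^2\rangle\ge(1-x^2)\|\phi(0)\|^2=\frac{1-x^2}{x^2}\,\|u(x)-u(0)\|^2 .
$$

In particular $L\le\|u(x)\|^2\le H$. The triangle inequality now gives

$$
\|u(0)\|\ge\|u(x)\|-x\sqrt{\frac{H-\|u(x)\|^2}{1-x^2}} .
$$

The right side increases with $\|u(x)\|$, so we may replace $\|u(x)\|^2$ by $L$. This proves (16).

At large $E$ we have $x=\Delta^2/4E^2+O(E^{-4})$, $H=K+2x\,\mathrm{Re}\,M+O(x^2)$ and $\nu=1+2x+O(x^2)$. By (10), $L\to G_N(k-2d_2)$. If $k>2d_2$, the limit of (16) is (8). Otherwise (8) follows from $\Pi\le1$. The contacts (15) have $d_2=0$ and $k=1-P^2$, so they attain equality for every $P$. This completes the proof of (D).

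Setting $\Pi=1$ in (16) gives a test that every fully polarized contact must pass at every bias above the gap, however its interface flips spins:

$$
G(E)\le(1+x^3)H+\nu pG_N,\qquad\text{and hence}\qquad k\le2d_2 . \tag{17}
$$

The contact (15) with $P=1$ has $G(E)=(1+x^3)G_N$, $H=G_N$ and $p=0$, and it saturates (17). A single channel with $c=1$ and real $b$ has $H=0$, $d_1=d_2=1$ and $G(E)=G_N(1-x^2)/(1-xb)^2$, and it saturates (17) as $b\to1$. Parallel combinations of these two contacts have $P=1$ and approach equality for every value of $d_2$ and at all energies above the gap. The threshold $k=2d_2$ is therefore exact. Conversely, the ideal spectrum $G=G_N(1+|z|)$ has $L=H=G_N$. Together with the subgap data, one point above the gap then forces $\Pi=0$.

These results replace the choice of an interface model by the choice of a symmetry class, but they retain the other assumptions of BTK theory. Inelastic broadening, which can be hard to distinguish from polarization [22], is not included. Neither are series resistance, heating or energy-dependent scattering. At finite temperature the measured conductance is a thermal convolution of $G(E)$, and we have not analyzed the errors of undoing it. For tunnel contacts, $d_1$ depends on narrow peaks near the gap edge. Because the weights in (4) and $G$ are nonnegative, omitting a poorly resolved part of the gap only weakens the upper bounds (6)–(8) and does not invalidate them.

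Two questions remain open. For spin-conserving contacts that mix orbital modes, the best bound on $|P|$ as a joint function of $d_1$ and $d_2$ lies between $\sqrt{d_1d_2}$ and the right side of (6), and we have not determined it. For unconventional superconductors, which are also discussed in Ref. [6], the Andreev amplitude depends on the mode and the gap no longer maps onto a single circle. Sum rules for that case could extend model-independent polarization measurements to much higher temperatures.

&nbsp;

[1] A. F. Andreev, Sov. Phys. JETP **19**, 1228 (1964).

[2] G. E. Blonder, M. Tinkham, and T. M. Klapwijk, Phys. Rev. B **25**, 4515 (1982).

[3] M. J. M. de Jong and C. W. J. Beenakker, Phys. Rev. Lett. **74**, 1657 (1995).

[4] R. J. Soulen, Jr. *et al.*, Science **282**, 85 (1998).

[5] S. K. Upadhyay, A. Palanisami, R. N. Louie, and R. A. Buhrman, Phys. Rev. Lett. **81**, 3247 (1998).

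[6] I. Žutić, *Novel aspects of spin-polarized transport and spin dynamics*, arXiv preprint (December 2001).

[7] I. Žutić and O. T. Valls, Phys. Rev. B **61**, 1555 (2000).

[8] I. I. Mazin, A. A. Golubov, and B. Nadgorny, J. Appl. Phys. **89**, 7576 (2001).

[9] F. Pérez-Willard *et al.*, Phys. Rev. B **69**, 140502(R) (2004).

[10] R. Grein, T. Löfwander, G. Metalidis, and M. Eschrig, Phys. Rev. B **81**, 094508 (2010).

[11] Z. Li, G. Zhang, and T. Chen, arXiv:2607.22747.

[12] K. Xia, P. J. Kelly, G. E. W. Bauer, and I. Turek, Phys. Rev. Lett. **89**, 166603 (2002).

[13] T. Löfwander, R. Grein, and M. Eschrig, Phys. Rev. Lett. **105**, 207001 (2010).

[14] Y. Zhang *et al.*, Phys. Rev. Lett. **137**, 016701 (2026).

[15] I. I. Mazin, M. Khodas, and B. Nadgorny, arXiv:2609.25357.

[16] B. Béri, J. N. Kupferschmidt, C. W. J. Beenakker, and P. W. Brouwer, Phys. Rev. B **79**, 024517 (2009).

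[17] C. W. J. Beenakker, Rev. Mod. Phys. **69**, 731 (1997).

[18] G. B. Lesovik, A. L. Fauchère, and G. Blatter, Phys. Rev. B **55**, 3146 (1997).

[19] M. Büttiker, Phys. Rev. B **33**, 3020 (1986).

[20] V. I. Fal'ko, C. J. Lambert, and A. F. Volkov, JETP Lett. **69**, 532 (1999); F. J. Jedema *et al.*, Phys. Rev. B **60**, 16549 (1999).

[21] C. A. Fuchs and J. van de Graaf, IEEE Trans. Inf. Theory **45**, 1216 (1999).

[22] P. Chalsani, S. K. Upadhyay, O. Ozatay, and R. A. Buhrman, Phys. Rev. B **75**, 094417 (2007).
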